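\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\title[]{Optimal regularity of common boundary values for two-sided almost complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbf C}}
\newcommand{\rr}{{\mathbf R}}
\newcommand{\pd}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\epsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
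\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{abstract}
Let a real hypersurface $M$ divide an open set of $\mathbf R^{2n}$ into two sides, each carrying an almost complex structure of H\"older--Zygmund class $\Lambda^s$ up to $M$. Let $f$ be a continuous function such that $\overline\partial f$ is of class $\Lambda^s$ on each side. Under the hypothesis of Bertrand, Gong and Rosay, we show that $f$ is of class $\Lambda^{s+1}$ up to $M$, for every $s>0$. The exponent is optimal, and for smooth structures the hypothesis is necessary. Where the hypothesis fails, a Levi form and a bracket attached to the pair of structures decide whether the gain is exactly one half of a derivative or at most one third. For $n\geq2$, a generic gluing of two arbitrary smooth structures gains at least one half. When the Levi form of the pair is nondegenerate, we give a necessary and sufficient condition for $\mathcal C^\infty$ regularity.
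\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

We begin with the setting and the main result. Let $\Om\subset\rr^{2n}$ be open and let $\rho$ be a real function on $\Om$ with $d\rho\ne0$. Put $M=\{\rho=0\}$ and $\Om^\pm=\{\pm\rho>0\}$. For $s>0$ let $\La^s$ be the H\"older--Zygmund class, so that $\La^{k+\alpha}=\cC^{k+\alpha}$ for integers $k\geq0$ and $0<\alpha<1$. We call an object \emph{piecewise} $\La^s$ if it is in $\La^s_{loc}(\Om^\pm\cup M)$ for both signs. A \emph{two-sided structure of class $\La^s$} consists of $\rho\in\La_{loc}^{s+1}$ and almost complex structures $J^\pm\in\La_{loc}^s(\Om^\pm\cup M)$. We study
\begin{equation}\label{main}
f\in\cC^0(\Om),\qquad df+i\,df\circ J^\pm=g\quad\text{on }\Om^\pm.
\end{equation}
For $s>1$ the equation is understood in the sense of distributions. For $s\leq1$ we give it a meaning by requiring $f\in W^{1,2}_{loc}(\Om^\pm)$, with no bound near $M$.

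The real $1$-forms $\theta^\pm=\pm(d\rho\circ J^\pm)|_{TM}$ vanish nowhere. We say that $p\in M$ is a \emph{fold point} if $\theta_p^-$ is a positive multiple of $\theta_p^+$. The model is the $(t,y)$-plane with the holomorphic coordinate $t+i|y|$ on each side of $y=0$.

\begin{thm}\label{full}
Let $n\geq1$ and $s>0$. Consider a two-sided structure of class $\La^s$ without fold points. If $f$ satisfies \eqref{main} and $g$ is piecewise $\La^s$, then $f$ is piecewise $\La^{s+1}$.
\end{thm}

Bertrand, Gong and Rosay \cite[Theorems 1.2 and 5.1]{BGR} considered structures of class $\cC^{k+\alpha}$ and $g\in\cC^k$, with $k\geq4$. They obtained $f\in\cC^{k-3+\beta}$ for all $\beta<1$, and expected that this could be improved. (We quote the arXiv version of their paper throughout.) Their hypothesis is $\|J^+-J^-\|<2$ on $M$ or, more generally, a condition equivalent to the absence of fold points; see Lemma~\ref{tame}. With the same data, Theorem~\ref{full} gives $f\in\La^{k+1}\subset\cC^{k+\beta}$. For holomorphic $f$ it gives $f\in\cC^{k+1+\alpha}$ for all $k\geq0$, which is proved in \cite{BGR} for $n=1$. No more is true, as one sees by pulling back the standard structure by a diffeomorphism of class $\La^{s+1}$. The theorem also applies to any two structures tamed by one symplectic form, which answers the question in \cite[Example 3.2]{BGR}.

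We turn to fold points. Let $s>1$, and let $E^\pm$ be the bundle of vectors tangent to $M$ and of type $(0,1)$ for $J^\pm$. Consider vector fields $L=L^++L^-$ on $M$, where $L^\pm$ is a $\cC^1$ section of $E^\pm$. At a fold point $p$ we define
\[
\cB(L,L')=\theta^+_p([L,L']),\qquad \cL(L)=\frac1{2i}\theta_p^+([L,\ov L]).
\]
Since $\theta_p^+$ annihilates $E_p^\pm$, these are forms on the external direct sum $E_p^+\oplus E_p^-$. We call $\cL$ the \emph{Levi form of the pair}. The fold point is \emph{pseudoconvex} if $\cB=0$ and $\cL\geq0$. The pseudoconvex fold points form a closed subset of $M$.

\begin{thm}\label{half}
Let $s>1$. Let $p$ be a fold point of a two-sided structure of class $\La^s$, and assume that $p$ is not pseudoconvex. If $f$ satisfies \eqref{main} and $g$ is piecewise $\La^s$, then $f$ is piecewise $\La^{s+1/2}$ near $p$.
\end{thm}

In both theorems the hypothesis is necessary, and the exponent in the second is optimal.

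\begin{thm}\label{converse}
Let $p$ be a fold point of a $\cC^\infty$ two-sided structure. Put $m=3$ if $p$ is pseudoconvex, and $m=2$ otherwise. For each $s>0$ there is a solution $f$ of \eqref{main} near $p$, with $g$ piecewise $\La^s$, such that $f|_M$ is not of class $\La^r$ near $p$ for any $r>s+1/m$.
\end{thm}

Here is an example. On $\cc_z\times\rr_t\times\rr_y$ let $\rho=y$, and let $\phi(z)$ be smooth and real. Define integrable structures by the holomorphic coordinates
\begin{equation}\label{tube}
(z,w)\ \text{ for } y\geq0,\qquad(\ov z,w)\ \text{ for }y\leq0,\qquad w=t+i(|y|+\phi(z)).
\end{equation}
The fold points lie over the critical points of $\phi$. There $\cB=0$, and $\cL$ is the Hermitian extension of the real Hessian of $\phi$. For $\phi=2(\RE z)^2-(\IM z)^2$, Theorem~\ref{half} applies although both sides are strictly pseudoconvex.

Thus the gain of $1$ is decided by the values of $J^\pm$ at $p$, and the gain of $1/2$ by their first derivatives. The list cannot be continued. In Example~\ref{third} we find two structures \eqref{tube} with the same Taylor series at a point, such that one gains exactly $1/3$, while the other has a solution with piecewise smooth $g$ that is not H\"older continuous. When the Levi form is nondegenerate, however, the Taylor series does decide $\cC^\infty$ regularity. If $\cL$ has a negative eigenvalue, then Theorem~\ref{half} applies. The remaining case is the following.

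\begin{thm}\label{definite}
Let $p$ be a fold point of a $\cC^\infty$ two-sided structure at which $\cL$ is positive definite. For germs at $p$, the following are equivalent.
\begin{itemize}
\item[(a)] Some solution of \eqref{main} with piecewise smooth $g$ is not piecewise smooth.
\item[(b)] There is a continuous, piecewise smooth function $w$ with $d(w|_M)(p)\neq0$ such that both forms $dw+i\,dw\circ J^\pm$ vanish to infinite order at $p$.
\end{itemize}
If they hold, the solution in $(a)$ can be taken not H\"older continuous, and with $g=0$ when $M$ and $J^\pm$ are real analytic.
\end{thm}

Finally, in higher dimension no hypothesis on the two structures is needed if the sides are glued generically.

\begin{cor}\label{generic}
Let $n\geq2$ and consider any $\cC^\infty$ two-sided structure. The diffeomorphisms $\Phi$ of $M$ with the following property contain a set that is open and dense in the Whitney topology. If $f^\pm\in\cC^0(\Om^\pm\cup M)$ satisfy the differential equations in \eqref{main} with $g$ piecewise $\La^s$, $s>1$, and if $f^+=f^-\circ\Phi$ on $M$, then $f^\pm\in\La_{loc}^{s+1/2}(\Om^\pm\cup M)$.
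\end{cor}

Let us relate these results to earlier work. The absence of fold points is the complementing condition for the overdetermined transmission problem \eqref{main}. For a priori estimates under such conditions see Agmon--Douglis--Nirenberg \cite{ADN} and Solonnikov \cite{So}. Teleman \cite{Te} proved a gluing theorem without loss of derivatives for holomorphic bundles over a fixed complex manifold. For one integrable structure, integral formulas give a gain of $1/2$ near a concave boundary; see Henkin--Leiterer \cite{HL} and Gong--Shi \cite{GS}. For smooth systems and $L^2$ norms, the role of first brackets and negative Levi eigenvalues in the $1/2$-estimate goes back to H\"ormander \cite{Ho}; see also Kohn \cite{Ko} and Altomani--Hill--Nacinovich--Porten \cite{AHNP}.

We derive our estimates from Liouville theorems for rescaled models, in the manner of Simon \cite{Si} and Helffer--Nourrigat \cite{HN}. The first Liouville theorem uses, in linear form, the idea of \cite{BGR} of matching two holomorphic half-discs along a line in $M$. We lose no derivatives because we estimate each dyadic frequency block in the supremum norm.

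One case is left open.

\medskip
\noindent{\bf Problem.} {\it Characterize $\cC^\infty$ regularity near a pseudoconvex fold point at which $\cL$ is degenerate.}
\medskip

By Example~\ref{third}, the answer cannot be a condition on the Taylor series at that point alone.

\section{Fold points and the Levi form}\label{sec2}

In this section we compare fold points with the hypotheses of \cite{BGR}, fix local frames, and attach a quadratic form to a pseudoconvex fold point. We then deduce Corollary~\ref{generic} from Theorems~\ref{full} and~\ref{half}.

We use standard facts on the spaces $\La^s$; see \cite{BCD,Tr}. Let $N>s$ be an integer. On a euclidean space, a half-space or a ball, $\La^s$ consists of the bounded continuous functions whose $N$-th differences with step $h$ are $O(|h|^s)$. It is an algebra, and its norm is written $|\cdot|_s$. A diffeomorphism of class $\La^{s+1}$ has an inverse of the same class and preserves $\La_{loc}^r$ for $0<r\leq s+1$. For functions, $\|\cdot\|$ denotes the supremum norm.

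\begin{lemma}\label{tame}
A point $p\in M$ is not a fold point if and only if some $v\in T_pM$ satisfies $d\rho(J^+v)>0$ and $d\rho(J^-v)>0$. Such a vector exists in each of the following cases.
\begin{itemize}
\item[(i)] The operator norm of $J_p^+-J_p^-$ is less than $2$.
\item[(ii)] There is a real $2$-form $\omega$ with $\omega(v,J_p^\pm v)>0$ for all $v\ne0$.
\item[(iii)] The $(0,1)$ vectors of $J_p^\pm$ are spanned by $\pd_{\ov z_j}+\sum_k a_{jk}^\pm\pd_{z_k}$, $1\leq j\leq n$, where both matrices $(a_{jk}^\pm)$ have operator norm less than $1$.
\end{itemize}
\end{lemma}

\begin{proof}
The condition on $v$ reads $\theta^+(v)>0>\theta^-(v)$. Two nonzero linear forms admit such a vector exactly when they are not positive multiples of each other. Case (i) is \cite[Lemma 3.1]{BGR}. In case (ii), $\omega$ is nondegenerate. Choose $v$ with $\omega(v,\cdot)=d\rho$. Then $v\in T_pM$ and $d\rho(J^\pm v)>0$.

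In case (iii), take $\omega=\frac i2\sum dz_j\wedge d\ov z_j$. If $v+iJv=\sum_j\xi_j(\pd_{\ov z_j}+\sum_k a_{jk}\pd_{z_k})$, then $4\omega(v,Jv)=|\xi|^2-|a^t\xi|^2$. So (ii) holds.
\end{proof}

From now on we work near $p=0$, in coordinates $(x,y)\in\rr^d\times\rr$ of class $\La^{s+1}$, where $d=2n-1$ and $y=\rho$. Near $0$, the $(0,1)$ vectors of $J^\pm$ have a frame
\begin{equation}\label{frame}
L_0^\pm=\pd_y+a_0^\pm\cdot\pd_x,\qquad L_j^\pm=a_j^\pm\cdot\pd_x,\quad 1\leq j<n.
\end{equation}
We extend the coefficients in any way to functions of class $\La^s$ on $\{\pm y\geq0\}$. Write $\mathbf Lu=(L_j^\pm u)_{0\leq j<n}$ for $\pm y>0$. Near $0$, the form $g$ in \eqref{main} is piecewise $\La^s$ if and only if $\mathbf Lf$ is.

If $0$ is a fold point, we choose the coordinates $x=(x',t)\in\rr^{2n-2}\times\rr$ so that $\theta_0^+=dt$. Put $c^\pm=(L_0^\pm t)(0)$. At the origin, $\pm dy\circ J^\pm$ is a positive multiple of $dt$ plus a real multiple of $dy$. Its value on $L_0^\pm$ is $\mp i$. Hence
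\begin{equation}\label{sign}
\IM(-c^\pm y)\geq |y|/C\quad\text{for }\pm y\geq0.
\end{equation}
Assume also that $s>1$. Let $\cW\cong E_0^+\oplus E_0^-$ be the space of formal linear combinations, with constant coefficients, of the $2n-2$ fields $L_j^\pm|_M$, $j\geq1$. Each $L\in\cW$ defines a field $A\cdot\pd_{x'}+\beta\pd_t$ with $\beta(0)=0$. Let $Z_L=A(0)\in\cc^{2n-2}$, which we also regard as a constant vector field. Let $\ell_L(x')$ be the linear part of $\beta(x',0)$, extended complex linearly. Then
\begin{equation}\label{forms}
\cB(L,L')=\ell_{L'}(Z_L)-\ell_L(Z_{L'}),\qquad \cL(L)=-\IM\ell_L(\ov{Z_L}).
\end{equation}
The space $E=\{Z_L\colon L\in\cW\}$ satisfies $E+\ov E=\cc^{2n-2}$, since this is already true of $E_0^+$.

Let $Q(x')=\frac12q(x',x')$, where $q=q_1+iq_2$ and $q_1,q_2$ are real symmetric bilinear forms, extended complex bilinearly. We will meet the equations
\begin{equation}\label{Qeq}
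Z_LQ+\ell_L=0,\qquad L\in\cW.
\end{equation}
They say that $q(Z_L,\cdot)=-\ell_L$. By \eqref{forms} they imply
\begin{equation}\label{Qlevi}
\cL(L)=q_2(Z_L,\ov{Z_L}).
\end{equation}

\begin{lemma}\label{quad}
If $0$ is a pseudoconvex fold point, then \eqref{Qeq} has a solution with $\IM Q\geq0$ on $\rr^{2n-2}$.
\end{lemma}

\begin{proof}
Suppose that $Z_L=0$. Then $\ell_L$ vanishes on $E$, because $\cB=0$. It vanishes on $\ov E$, because $\cL(L'+cL)\geq0$ for all $L'\in\cW$ and $c\in\cc$. Hence $\ell_L=0$. Thus $q(Z_L,\cdot)=-\ell_L$ defines a bilinear form on $E\times\cc^{2n-2}$, which is symmetric on $E\times E$. Extend it to a symmetric form on $\cc^{2n-2}$. By \eqref{Qlevi}, $q_2(Z,\ov Z)\geq0$ on $E$.

Let $R=E\cap\rr^{2n-2}$, so that $q_2\geq0$ on $R$. If $v\in R$ and $q_2(v,v)=0$, the Cauchy--Schwarz inequality shows that $q_2(v,\cdot)$ vanishes on $\ov E$. Being real, it vanishes identically. It follows that $R$ has a $q_2$-orthogonal complement $R'$ in $\rr^{2n-2}$.

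We have $E=(\cc\otimes R)\oplus E'$, where $E'=E\cap(\cc\otimes R')$ is the space of $(0,1)$ vectors of a complex structure on $R'$. The quadratic form $\IM Q$ is plurisubharmonic on $R'$. So it equals there a nonnegative Hermitian form plus $\IM Q_0$, where $Q_0$ is a holomorphic quadratic form. Extend $Q_0$ to be constant along $R$. It is annihilated by $E$, and $Q-Q_0$ is the required solution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{generic}]
Locally, extend $\Phi$ to one side of $M$ and pull back $J^-$ and $f^-$. This gives a two-sided structure in which $\theta^-,E^-$ are replaced by $\Phi^*\theta^-,\Phi^*E^-$. By Theorems~\ref{full} and~\ref{half}, it suffices to avoid pseudoconvex fold points. These correspond to a closed set $\Sigma$ in the manifold of invertible $2$-jets of maps of $M$. By Thom's transversality theorem, it is enough to cover $\Sigma$ by countably many submanifolds of codimension $2n>\dim M$.

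The jets that give a fold point form a submanifold $\Sigma_0$ of codimension $2n-2$. Take nonvanishing local sections $L^\pm$ of $E^\pm$, and consider the function $b=\cB(L^+,\Phi^*L^-)$ on $\Sigma_0$. It vanishes on $\Sigma$. Let $Z,Z'$ be the values of $L^+,\Phi^*L^-$ at the source point. Precompose $\Phi$ with the map $(x',t)\mapsto(x',t+\frac12q(x',x'))$, where $q$ is real and symmetric. This preserves the $1$-jet, and by \eqref{forms} it changes $b$ by $-q(Z,Z')$.

The map $q\mapsto q(Z,Z')$ is onto $\cc$ unless the symmetric product of $Z$ and $Z'$ is proportional to its conjugate. Since $Z\notin\cc\ov Z$, this happens only when $Z'\in\cc\ov Z$. So wherever $Z'\notin\cc\ov Z$, the equation $b=0$ defines a submanifold of codimension $2$ in $\Sigma_0$. We can choose such sections unless $n=2$ and $\Phi^*E^-=\ov{E^+}$ at the point. The last condition itself defines a submanifold of codimension $2$ in $\Sigma_0$.
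\end{proof}

\section{Estimates at a fixed frequency}\label{sec3}

In this section we prove two estimates in the supremum norm for functions whose tangential frequencies have a given size. Both are obtained by rescaling a sequence of counterexamples.

Let $\cF_\la$ be the set of bounded continuous functions $u$ on $\rr^{2n}$ that are $\cC^1$ for $y\ne0$ and such that each $u(\cdot,y)$ has its spectrum in $\{\la/2\leq|\xi|\leq2\la\}$. Fix a Schwartz function $K$ on $\rr^d$ whose Fourier transform equals $1$ near $\{1/2\leq|\xi|\leq2\}$ and vanishes at $0$. Then $\int K=0$, and for $u\in\cF_\la$
\begin{equation}\label{repro}
u(x,y)=\int K(\tilde x)u(x-\tilde x/\la,y)\,d\tilde x,\qquad\|\pd_xu\|\leq C\la\|u\|.
\end{equation}
In particular, $\pd_xu$ is continuous across $M$. Put
\[
N_\la(u)=\sup_{b\in\rr}\int_b^{b+1/\la}\|\mathbf Lu(\cdot,y)\|\,dy\leq\la^{-1}\|\mathbf Lu\|.
\]
Let $B_r$ be the ball of radius $r$ about $0$ in $\rr^{2n}$. We say that \emph{the estimate of order $\e$ holds} if there are $C,r>0$ such that
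\begin{equation}\label{est}
\|u\|\leq C\la^{-\e}\|\mathbf Lu\|+\sup_{\rr^{2n}\setminus B_r}|u|,\qquad u\in\cF_\la,\quad\la\geq C.
\end{equation}
If it fails, we take $C=\nu$ and $r=1/\nu$ and normalize. We obtain
\begin{equation}\label{seq}
u_\nu\in\cF_{\la_\nu},\quad\la_\nu\to\infty,\quad\|u_\nu\|=u_\nu(x_\nu,y_\nu)=1,\quad(x_\nu,y_\nu)\to0,
\end{equation}
with $\|\mathbf Lu_\nu\|=o(\la_\nu^\e)$.

\begin{lemma}\label{iso}
Let $s>0$. Suppose that \eqref{seq} holds and $N_{\la_\nu}(u_\nu)\to0$. Then $0$ is a fold point. Along a subsequence, $\la_\nu y_\nu$ has a finite limit $\eta$, and $u_\nu(x_\nu+x/\la_\nu,y/\la_\nu)$ converges locally uniformly to a function $V\not\equiv0$. This function is holomorphic on $\{\pm y>0\}$ for the constant structure $J^\pm_0$.
\end{lemma}

\begin{proof}
Put $V_\nu(x,y)=u_\nu(x_\nu+x/\la_\nu,y_\nu+y/\la_\nu)$. By \eqref{repro}, $|\pd_xV_\nu|\leq C$. By the form of $L_0^\pm$,
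\[
|V_\nu(x,y)-V_\nu(x,\tilde y)|\leq C|y-\tilde y|+N_{\la_\nu}(u_\nu),\qquad|y-\tilde y|\leq1.
\]
By the Arzel\`a--Ascoli argument, a subsequence converges locally uniformly to a bounded continuous function $W$ with $W(0)=1$. By \eqref{repro}, $W(\cdot,y)=K*W(\cdot,y)$. Since $\int K=0$, the function $W$ is not constant.

We may assume that $\la_\nu y_\nu\to\eta\in[-\infty,\infty]$. The rescaled functions $\la_\nu^{-1}\mathbf Lu_\nu$ tend to $0$ in $L^1_{loc}$, and the rescaled coefficients tend to $a_j^\pm(0)$. Hence $W$ is $J_0^\pm$-holomorphic where $\pm(y+\eta)>0$. By Liouville's theorem, $\eta$ is finite. Put $V(x,y)=W(x,y-\eta)$.

Suppose that $0$ is not a fold point, and let $v$ be as in Lemma~\ref{tame}. For $P\in\rr^d\times\{0\}$, the function
\[
a+ib\mapsto V(P+av+bJ_0^\pm v),\qquad\pm b\geq0,
\]
is bounded and continuous on $\cc$, and holomorphic off the real axis. By the theorems of Morera and Liouville it is constant. The admissible vectors $v$ form an open set, so $V$ is constant on $y=0$. Every point of $\rr^{2n}$ lies on one of these broken complex lines. Thus $V$ is constant, a contradiction.
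\end{proof}

\begin{prop}\label{est1}
Let $s>0$. If $0$ is not a fold point, there are $C,r>0$ such that
\begin{equation}\label{estN}
\|u\|\leq CN_\la(u)+\sup_{\rr^{2n}\setminus B_r}|u|,\qquad u\in\cF_\la,\quad\la\geq C.
\end{equation}
In particular, the estimate of order $1$ holds.
\end{prop}

\begin{proof}
Otherwise there is a sequence \eqref{seq} with $N_{\la_\nu}(u_\nu)\to0$, contrary to Lemma~\ref{iso}.
\end{proof}

\begin{prop}\label{est2}
Let $s>1$. If $0$ is a fold point that is not pseudoconvex, then the estimate of order $1/2$ holds.
\end{prop}

\begin{proof}
Suppose that \eqref{seq} holds with $\|\mathbf Lu_\nu\|=o(\la^{1/2})$, where $\la=\la_\nu$. We pass to subsequences freely. By Lemma~\ref{iso}, $\la y_\nu\to\eta\in\rr$. The hypothesis is symmetric in the two sides, so we may assume that $y_\nu\geq0$.

\smallskip
\noindent{\it Rescaling.}
Let $\mu_\nu(x')$ be the real linear form such that $L_j^+(t-\mu_\nu(x'))=0$ at $(x_\nu,0)$ for $1\leq j<n$. It exists and tends to $0$, because the $Z_{L_j^+}$ and their conjugates form a basis of $\cc^{2n-2}$. On $\{y\geq0\}$ define $U_\nu=u_\nu\circ\Psi_\nu$, where
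\[
\Psi_\nu(x',t,y)=(x_\nu,0)+\bigl(\la^{-1/2}x',\ \la^{-1/2}\mu_\nu(x')+\la^{-1}t,\ \la^{-1}y\bigr).
\]
By \eqref{repro} and the bound on $L_0^+u_\nu$,
\begin{equation}\label{bounds}
|\pd_tU_\nu|+|\pd_yU_\nu|\leq C,\qquad|\pd_{x'}U_\nu|\leq C\la^{1/2}.
\end{equation}
For a field $L=A\cdot\pd_{x'}+\beta\pd_t$, put $\beta_\nu=\beta-\mu_\nu(A)$. The chain rule gives
\begin{equation}\label{chain}
\la^{-1/2}(Lu_\nu)\circ\Psi_\nu=(A\circ\Psi_\nu)\cdot\pd_{x'}U_\nu+\la^{1/2}(\beta_\nu\circ\Psi_\nu)\,\pd_tU_\nu.
\end{equation}
We use this on $y\geq0$ for $L=L_j^+$, $j\geq1$, and on $y=0$ for all $L\in\cW$. In these cases the left side tends uniformly to $0$. The coefficients are $\cC^1$, so locally uniformly
\begin{equation}\label{expand}
\begin{gathered}
A\circ\Psi_\nu=A(x_\nu,0)+O(\la^{-1/2}),\qquad \nabla(A\circ\Psi_\nu)=o(1),\\
\la^{1/2}\beta_\nu\circ\Psi_\nu=e_\nu(L)+\ell_L(x')+o(1).
\end{gathered}
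\end{equation}
Here $e_\nu(L)=\la^{1/2}\beta_\nu(x_\nu,0)$ is a constant, and $e_\nu(L_j^+)=0$.

By \eqref{bounds}--\eqref{expand}, the functions $A(x_\nu,0)\cdot\pd_{x'}U_\nu$ are locally uniformly bounded for $L=L_1^+,\dots,L_{n-1}^+$. These constant vector fields are the Cauchy--Riemann operators of a convergent sequence of linear complex coordinate systems on $\rr^{2n-2}$. The Cauchy--Green formula in each complex variable gives a locally uniform $\cC^{1/2}$ bound for $U_\nu$ in $x'$. With \eqref{bounds}, we may assume that $U_\nu\to U$ locally uniformly on $\{y\geq0\}$, where $|U|\leq1$.

\smallskip
\noindent{\it The limit.}
By \eqref{repro},
\[
1=\int K(x',t)\,U_\nu\bigl(-\la^{-1/2}x',\ \mu_\nu(x')-t,\ \la y_\nu\bigr)\,dx'\,dt.
\]
In the limit, $\int K(x',t)U(0,-t,\eta)\,dx'dt=1$. Therefore $U$ is not independent of $t$.

Apply \eqref{chain} to $L_0^+-\pd_y$ and multiply by $\la^{-1/2}$. In the limit we get $(\pd_y+c^+\pd_t)U=0$ on $y>0$ in the sense of distributions. By \eqref{sign}, $U=U(x',\zeta)$ is a bounded holomorphic function of $\zeta=t-c^+y$ in the upper half-plane. So it is the Poisson integral in $t$ of $U_0=U|_{y=0}$. It follows that
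\begin{equation}\label{nonconst}
\pd_tU_0\not\equiv0.
\end{equation}

Let $L\in\cW$. If $|e_\nu(L)|\to\infty$ along a subsequence, we divide \eqref{chain} by $e_\nu(L)$ and find $\pd_tU_0=0$. So we may assume that $e_\nu(L)\to e_L$ for all $L\in\cW$. Since $A\circ\Psi_\nu$ converges in $\cC^1_{loc}$ and $\pd_tU_\nu$ is bounded, we can pass to the limit in \eqref{chain} in the sense of distributions. We get
\[
\hat LU_0=0,\qquad\hat L=Z_L+(\ell_L(x')+e_L)\pd_t,\qquad L\in\cW.
\]
The coefficients of $\hat L$ do not depend on $t$, so $\hat L$ commutes with the Poisson integral. Hence $\hat LU=0$ on $y>0$, also for the fields that come from the other side. The fields $\hat L_j^+$ and $\pd_y+c^+\pd_t$ form an elliptic system, so $U$ is smooth for $y>0$.

\smallskip
\noindent{\it End of the proof.}
By \eqref{forms}, $[\hat L,\hat L']=\cB(L,L')\pd_t$. Then \eqref{nonconst} forces $\cB=0$. As $0$ is not pseudoconvex, $\cL(L)<0$ for some $L\in\cW$. Write $Z,\ell,e$ for $Z_L,\ell_L,e_L$. Fix $x_0'\in\rr^{2n-2}$, and for $\tau\in\cc$ put
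\begin{gather*}
x'(\tau)=x_0'+\ov\tau Z+\tau\ov Z,\\
H(\tau)=2\RE\Bigl((e+\ell(x_0'))\ov\tau+\tfrac12\ell(Z)\ov\tau^2\Bigr)+\ell(\ov Z)|\tau|^2.
\end{gather*}
Then $\pd_{\ov\tau}H=\ell(x'(\tau))+e$ and $\IM H=|\cL(L)|\,|\tau|^2$. For $\IM\zeta>0$, the bounded function $\tau\mapsto U(x'(\tau),\zeta+H(\tau))$ is defined on all of $\cc$. It is holomorphic because $\hat LU=0$. Hence it equals $U(x_0',\zeta)$. Differentiating in $\zeta$ and using the Cauchy estimate, we obtain
\[
|\pd_\zeta U(x_0',\zeta)|\leq\frac1{|\cL(L)|\,|\tau|^2}\quad\text{for all }\tau\neq0.
\]
Thus $\pd_\zeta U=0$, which contradicts \eqref{nonconst}.
\end{proof}

\section{Proof of the regularity results}\label{sec4}

In this section we pass from the estimates of section~\ref{sec3} to Theorems~\ref{full} and~\ref{half}. We first record some commutator bounds of a standard kind; compare \cite[Chapter 2]{BCD}.

Let $\varphi\in\cC_0^\infty(\{|\xi|<2\})$ equal $1$ on $|\xi|\leq1$. On $\rr^d$ put $S_k=\varphi(2^{-k}D_x)$, $P_0=S_0$ and $P_k=S_k-S_{k-1}$. For $\sigma>0$, the norm $|h|_\sigma$ is equivalent to $\sup_k2^{k\sigma}\|P_kh\|$. For $0\leq\sigma\leq1$ let
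\[
[h]_\sigma=\sup_{x\neq\tilde x}|h(x)-h(\tilde x)|\,|x-\tilde x|^{-\sigma}.
\]
Throughout this section $\la=2^k$.

\begin{lemma}\label{comm}
Let $a,h$ be bounded continuous functions on $\rr^d$, with $h$ of compact support. Let $\pd$ be a first-order partial derivative and let $P$ be $P_k$ or $S_k$. Put $R(a,h)=a\,\pd Ph-P(a\,\pd h)$. Let $0<\alpha\leq1$.
\begin{itemize}
\item[(i)] If $a\in\cC^1$ and $0\leq\sigma<1$, then $\|R(a,h)\|\leq C\la^{-\sigma}[a]_1[h]_\sigma$.
\item[(ii)] If $h$ is Lipschitz, then
\[
\|R(a,h)\|\leq C[a]_\alpha\min\bigl(\la^{-\alpha}[h]_1,\ [h]_0^\alpha[h]_1^{1-\alpha}\bigr).
\]
\item[(iii)] If $h$ is Lipschitz, $P=P_k$, $k\geq4$ and $\tau>0$, then
\[
\|R(a,h)\|\leq C\la^{-\tau}\bigl([a]_\alpha|h|_{\tau+1-\alpha}+|a|_\tau[h]_1\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The kernel of $P$ is $\kappa_\la(x)=\la^d\kappa(\la x)$ for a Schwartz function $\kappa$, and
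\[
R(a,h)(x)=\int\kappa_\la(x-\tilde x)\bigl(a(x)-a(\tilde x)\bigr)\,\pd h(\tilde x)\,d\tilde x.
\]
This gives the first bound in (ii). Replacing $h$ by $h-h(x)$ and integrating by parts gives (i). Let $a_\delta$ be a mollification of $a$ at scale $\delta=[h]_0/[h]_1$. Then $\|R(a-a_\delta,h)\|\leq C\delta^\alpha[a]_\alpha[h]_1$. By (i), $\|R(a_\delta,h)\|\leq C\delta^{\alpha-1}[a]_\alpha[h]_0$. This completes (ii).

For (iii), let $a'=S_{k-4}a$ and $h'=\sum_{|l-k|\leq2}P_lh$. We have $\|a-a'\|\leq C\la^{-\tau}|a|_\tau$, which bounds $R(a-a',h)$ by the second term. Comparing spectra shows that $R(a',h)=R(a',h')$. Now apply (ii), using $[h']_1\leq C\la^{\alpha-\tau}|h|_{\tau+1-\alpha}$.
\end{proof}

The next statement is general enough to cover Example~\ref{third} as well.

\begin{prop}\label{reg}
Assume one of the following.
\begin{itemize}
\item[(a)] $s>1$, $0<\e\leq1$, and the estimate of order $\e$ holds.
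\item[(b)] $0<s\leq1$, $\e=1$, and $0$ is not a fold point.
\end{itemize}
If $f$ satisfies \eqref{main} and $g$ is piecewise $\La^s$, then $f$ is piecewise $\La^{s+\e}$ near $0$.
\end{prop}

Theorem~\ref{half} follows from this and Proposition~\ref{est2}. Theorem~\ref{full} follows near $M$ by Proposition~\ref{est1}. At a point of $\Om^\pm$ we apply the same result to a hyperplane through the point, with the same structure on both sides. Then $\theta^-=-\theta^+$, and there is no fold point.

\begin{proof}
We first obtain more than one tangential derivative. We then reach the optimal tangential exponent, and recover the normal direction from a Dirichlet problem.

\medskip
\noindent{\bf Step 0. Preparation.}
In case (a) put $\alpha=1$. In case (b) fix an irrational $\alpha\in(0,s)$.

Consider one side, and take linear coordinates in which its structure is standard at $0$. Near $0$ the equation reads
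\[
\pd_{\ov z_j}f+\sum_l b_{jl}\pd_{z_l}f=g_j,\qquad b_{jl},g_j\in\La^s,\quad b_{jl}(0)=0.
\]
Let $\chi$ be smooth and $F=\chi f$. Write down the corresponding equations for $F$, apply $4\pd_{z_j}$ and sum. We obtain
\begin{equation}\label{div}
\Delta F+\dv(b\nabla F)=\dv G.
\end{equation}
Here $b$ is a complex matrix of class $\La^s$ with $b(0)=0$. The components of $G$ are combinations of $\chi g_j$ and $f\nabla\chi$ with coefficients in $\La^s$.

Near $0$ this is a strongly elliptic system for $(\RE F,\IM F)$. In case (b) we apply the interior Schauder estimate for weak solutions of such systems with $\cC^\alpha$ coefficients \cite[Chapter 5]{GM}. It shows that $f$ is $\cC^1$ off $M$, and that
\begin{equation}\label{interior}
|\nabla f(X)|\leq C\bigl(1+\delta^{-1}\operatorname{osc}_{B(X,\delta)}f\bigr)
\end{equation}
for balls $B(X,\delta)$ near $0$ that do not meet $M$.

Fix a small $r$ for which \eqref{est} holds, and also \eqref{estN} in case (b). Let $\chi\in\cC_0^\infty(B_r)$ and $F=\chi f$. On each side
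\begin{equation}\label{block}
L_j^\pm P_kF=P_kL_j^\pm F+\sum R(a,F),
\end{equation}
where $a$ runs over the components of $a_j^\pm$ and the operators act in $x$ for fixed $y$. The same identity holds for $S_k$. The right side is continuous for $y\ne0$, so $P_kF\in\cF_\la$ for $k\geq1$. Outside $B_r$ we have $P_kF=O(\la^{-N})$ for all $N$. Thus the last terms in \eqref{est} and \eqref{estN} can be ignored.

For $\sigma\geq0$ consider the property
\begin{equation}\tag{$H_\sigma$}
\|P_k(\chi f)\|=O(\la^{-\sigma})\quad\text{for every }\chi\in\cC_0^\infty(B_r).
\end{equation}
Since $f$ is continuous, $(H_0)$ holds. Since $\mathbf LF=\chi\mathbf Lf+f\mathbf L\chi$, property $(H_\sigma)$ implies
\begin{equation}\label{rhs}
\|P_k\mathbf LF\|=O(\la^{-\min(s,\sigma)}).
\end{equation}

\medskip
\noindent{\bf Step 1. Property $(H_\sigma)$ holds for some $\sigma>1$.}
In case (a), suppose that $(H_\sigma)$ holds with $0\leq\sigma<1$. By \eqref{block}, \eqref{rhs} and Lemma~\ref{comm}~(i), $\|\mathbf LP_kF\|=O(\la^{-\sigma})$. So \eqref{est} gives $(H_{\sigma+\e})$. We are free to decrease the exponent slightly, so finitely many repetitions suffice.

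In case (b), suppose that $f\in\cC_{loc}^\sigma(B_r)$ in all variables, where $0\leq\sigma<1$. By \eqref{interior}, $[F(\cdot,y)]_1\leq C|y|^{\sigma-1}$. By Lemma~\ref{comm}~(ii), the commutators in \eqref{block} are $O(|y|^{\alpha-1})$ if $\sigma=0$, and $O(\la^{-\alpha}|y|^{\sigma-1})$ if $\sigma>0$. In both cases, and for $S_k$ as well as $P_k$,
\begin{equation}\label{intR}
\int_I\|R(a,F)(\cdot,y)\|\,dy\leq C\la^{-\sigma-\alpha}
\end{equation}
for every interval $I$ of length at most $1/\la$. With \eqref{rhs}, this gives $N_\la(P_kF)=O(\la^{-\sigma-\alpha})$. By \eqref{estN}, $(H_{\sigma+\alpha})$ holds.

Suppose that $\sigma+\alpha<1$. Then $\|F-S_kF\|=O(\la^{-\sigma-\alpha})$ and $\|\pd_xS_kF\|=O(\la^{1-\sigma-\alpha})$. Express $\pd_yS_kF$ by the version of \eqref{block} for $S_k$ and $j=0$, and integrate using \eqref{intR}. We find
\[
|F(x,y)-F(x,\tilde y)|\leq C\la^{-\sigma-\alpha},\qquad|y-\tilde y|\leq1/\la.
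\]
Thus $f\in\cC_{loc}^{\sigma+\alpha}(B_r)$, and the argument can be repeated. Starting with $\sigma=0$, we reach an exponent greater than $1$, because no multiple of $\alpha$ equals $1$.

\medskip
\noindent{\bf Step 2. Property $(H_{s+\e})$ holds.}
Assume $(H_\sigma)$ with $\sigma>1$. Then $[F(\cdot,y)]_1$ is bounded. Put $\tau=\min(s,\sigma-1+\alpha)$. By \eqref{block}, \eqref{rhs} and Lemma~\ref{comm}~(iii), $\|\mathbf LP_kF\|=O(\la^{-\tau})$. By \eqref{est} we get $(H_{\tau+\e})$, where
\[
\tau+\e=\min(s+\e,\ \sigma+\alpha+\e-1).
\]
In both cases $\alpha+\e-1>0$. So we reach $s+\e$ in finitely many steps.

\medskip
\noindent{\bf Step 3. Regularity in all variables.}
By Step 2, $f|_M\in\La^{s+\e}$ and $\pd_xf$ is bounded near $0$. By the equation, $\pd_yf$ is bounded too. So $f$ is Lipschitz, and in particular of class $\La^1$.

Suppose that $f\in\La^\sigma$ near $0$ in $\{y\geq0\}$, with $\sigma\geq1$. Put $\tau=\min(\sigma,s+\e-1)$, so that $0<\tau\leq s$. We show that $f\in\La^{\tau+1}$ near $0$ in $\{y\geq0\}$. By induction and symmetry, this finishes the proof.

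Fix a smooth bounded domain $D$ with $B_1\cap\{y>0\}\subset D\subset\{y>0\}$. The solution of the problem $\Delta u=\dv G$, $u|_{\pd D}=h$ satisfies
\[
|u|_{\tau+1}\leq C(|G|_\tau+|h|_{\tau+1}).
\]
For nonintegral $\tau$ see \cite[Theorems 6.19 and 8.34]{GT}; the integral values follow by real interpolation. After a dilation, $b$ is as small as we wish in $\La^\tau(\ov D)$. Take $\chi\in\cC_0^\infty(B_1)$ equal to $1$ near $0$. In \eqref{div} we then have $G\in\La^\tau(\ov D)$ and $F|_{\pd D}\in\La^{\tau+1}$. By the contraction principle, \eqref{div} has a solution $\tilde F\in\La^{\tau+1}(\ov D)$ with the same $G$ and the same boundary values. The difference $F-\tilde F\in W_0^{1,2}(D)$ solves the homogeneous equation, which is coercive since $b$ is small. Hence $F=\tilde F$.
\end{proof}

\section{Upper bounds for the gain}\label{sec5}

In this section the structures are $\cC^\infty$. We build singular solutions from approximately holomorphic functions with values in a half-plane. Then we give the example announced in the introduction.

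\begin{lemma}\label{lac}
Let $m\geq2$. Let $w$ be continuous and piecewise smooth near $0$, with
\[
w(0,t,0)=t,\qquad\IM w\geq0,\qquad|\mathbf Lw|\leq C\bigl(|w|+|(x,y)|^{m-1}\bigr).
\]
For every $s>0$ there is a continuous function $f$, smooth off $M$, such that $\mathbf Lf$ is piecewise $\La^s$ and $f(0,\cdot,0)$ is not of class $\La^r$ near $0$ for any $r>s+1/m$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff function with small support that equals $1$ near $0$. For $\la\geq1$ put $\chi_\la=\chi(\la^{1/m}\,\cdot)$ and $u_\la=\chi_\la/(\la w+i)$. Then
\[
\mathbf Lu_\la=\frac{\mathbf L\chi_\la}{\la w+i}-\frac{\chi_\la\,\la\mathbf Lw}{(\la w+i)^2}.
\]
We have $|\la w+i|\geq(1+\la|w|)/2$. On the support of $\chi_\la$ we also have $|\pd^\gamma(\la\mathbf Lw)|\leq C_\gamma\la^{|\gamma|}(\la|w|+\la^{1/m})$ for every multi-index $\gamma$. Hence, on each side,
\[
|\pd^\gamma u_\la|\leq C_\gamma\la^{|\gamma|},\qquad|\pd^\gamma\mathbf Lu_\la|\leq C_\gamma\la^{|\gamma|+1/m}.
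\]
Put $\sigma=s+1/m$ and fix an integer $N>\sigma$. Let $\la_\nu=A^\nu$ with $A$ large, and let $f=\sum_{\nu\geq1}\la_\nu^{-\sigma}u_{\la_\nu}$. The sum is locally finite away from $0$. On each side, the $N$-th differences of $\mathbf Lf$ with step $h$ are bounded by
\[
C\sum_\nu\la_\nu^{-s}\min\bigl(1,(\la_\nu|h|)^N\bigr)\leq C'|h|^s.
\]

Now take the $N$-th forward difference of $f(0,\cdot,0)$ at $0$ with step $1/\la_\nu$. For large $\nu$, the $\nu$-th term contributes $\la_\nu^{-\sigma}(-1)^NN!/\prod_{l=0}^N(l+i)$. The other terms contribute at most $C\la_\nu^{-\sigma}(A^{-\sigma}+A^{\sigma-N})$, with $C$ independent of $A\geq2$. For large $A$, the difference therefore has modulus at least $\la_\nu^{-\sigma}/C$. This excludes $\La^r$ for $\sigma<r<N$, and hence for all $r>\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
If $m=2$, let $Q=0$. If $m=3$, take $Q$ from Lemma~\ref{quad}. Put
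\[
w_0(x)=t+Q(x'),\qquad w=w_0-y\,a_0^\pm(x,0)\cdot\pd_xw_0\quad\text{for }\pm y\geq0.
\]
By \eqref{sign}, $\IM w\geq|y|/C$ near $0$. Hence $|y|+|t|\leq C(|w|+|x'|^2)$. We have $L_0^\pm w=O(|y|)$. For $L=L_j^\pm$ with $j\geq1$,
\[
Lw=Z_LQ+\ell_L(x')+O(|t|+|y|+|x'|^2).
\]
The sum of the first two terms is $O(|x'|)$, and it vanishes when $m=3$. So Lemma~\ref{lac} applies.
\end{proof}

\begin{exmp}\label{third}
Consider \eqref{tube} with $z=x_1+ix_2$. The frames are
\[
L_0^\pm=\pd_y\mp i\pd_t,\qquad L_1^+=\pd_{\ov z}-i\phi_{\ov z}\pd_t,\qquad L_1^-=\pd_z-i\phi_z\pd_t.
\]

(i) \emph{For $\phi=x_1^3$ the gain at $0$ is exactly $1/3$.} We cut off $\phi$ outside $|x_1|\leq1$. The origin is a pseudoconvex fold point. By Theorem~\ref{converse} and Proposition~\ref{reg}, it suffices to prove the estimate of order $1/3$.

Let $\psi\in\cC_0^\infty((1/4,4))$ equal $1$ near $[1/2,2]$. For $b\geq0$, let $T_b$ be the Fourier multiplier in $t$ with symbol $e^{-b\tau}\psi(\tau/\la)$. Its norm on $L^\infty$ is at most $Ce^{-b\la/4}$. For $|x_1|\leq1$ put $X=L_1^++L_1^-=\pd_{x_1}-3ix_1^2\pd_t$. If $u\in\cF_\la$, $|x_1|\leq1/2$ and $-1\leq a\leq x_1$, then
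\[
\frac{d}{da}T_{x_1^3-a^3}\,u(a,x_2,\cdot,0)=T_{x_1^3-a^3}(Xu)(a,x_2,\cdot,0).
\]
Integrate in $a$ and use $x_1^3-a^3\geq(x_1-a)^3/4$. We get
\begin{equation}\label{cubic}
|T_0u(x,0)|\leq Ce^{-\la/C}\|u\|+C\la^{-1/3}\|\mathbf Lu\|,\qquad|x_1|\leq1/2.
\end{equation}
Suppose that the estimate of order $1/3$ fails, and let $V$ be the limit in Lemma~\ref{iso}. By Liouville's theorem $V=h(t+i|y|)$, where $h\not\equiv0$ is bounded and holomorphic in the upper half-plane. Then $h|_\rr$ is nonzero and has its spectrum in $[1/2,2]$, so $\psi(D_t)h=h$. But \eqref{cubic} gives $\psi(D_t)h=0$, a contradiction.

All fold points near $0$ are translates of $0$. Hence solutions with piecewise smooth $g$ are piecewise smooth near $0$.

(ii) \emph{A flat perturbation destroys all regularity.} Let
\[
\kappa(x_2)=e^{-1/x_2^2}\sin^2(1/x_2),\qquad \phi=x_1^3-3\kappa^2x_1=(x_1-\kappa)^2(x_1+2\kappa)-2\kappa^3.
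\]
The Taylor series of $\phi$ at $0$ is $x_1^3$. The function $\kappa$ has strict positive local maxima at points $b_\nu\to0$. So $\phi$ has strict local minima at $z_\nu=\kappa(b_\nu)+ib_\nu$. Near $p_\nu=(z_\nu,0,0)$, the function $w_\nu=w-i\phi(z_\nu)$ has nonnegative imaginary part and vanishes only at $p_\nu$. Choose cutoff functions $\chi_\nu$ with small disjoint supports, equal to $1$ near $p_\nu$. If $\delta_\nu>0$ decrease fast enough, then
\[
f=\sum_\nu\frac{\delta_\nu\chi_\nu}{\log(-iw_\nu)}
\]
is continuous and $\mathbf Lf$ is piecewise smooth. However, $f|_M$ is not H\"older continuous in any neighborhood of $0$.
\end{exmp}

\section{Smoothness when the Levi form is definite}\label{sec6}

In this section we prove Theorem~\ref{definite}. All functions are germs at $0$, a hat denotes the Taylor series, and \emph{flat} means vanishing to infinite order at $0$.

Since $\cL$ is positive definite, \eqref{forms} shows that $L\mapsto Z_L$ is injective. So $E=\cc^{2n-2}$. Over the smooth functions, the fields $L_j^\pm|_M$ with $j\geq1$ therefore have the same span as certain fields
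\[
X_j=\pd_{x_j}+\beta_j\pd_t,\qquad\beta_j(0)=0,\qquad1\leq j\leq2n-2.
\]

\begin{lemma}\label{peak}
Let $w$ be smooth on $M$, with $w(0)=0$, $dw(0)=dt$ and $X_jw=O(|t|+|x|^2)$ for all $j$. Then
\[
w=t+Q(x')+o(|t|+|x'|^2),
\]
where $\IM Q$ is positive definite. In particular $|w|\geq|x|^2/C$, and the quotient of a flat function by a power of $w$ is smooth and flat.
\end{lemma}

\begin{proof}
Let $Q$ be the quadratic part of $w(x',0)$. For $L\in\cW$, the linear part of $(Lw)(x',0)$ is $Z_LQ+\ell_L$. So \eqref{Qeq} holds. Since $E=\cc^{2n-2}$, \eqref{Qlevi} shows that $\IM Q$ is positive definite. The rest follows from Taylor's formula.
\end{proof}

Put $\cE=\sum x_jX_j$. Solving by increasing degree in $x'$, we find a unique $\hat w\in\cc[[x]]$ with
\begin{equation}\label{radial}
\cE\hat w=0,\qquad\hat w(0,t)=t.
\end{equation}
Its linear part is $t$. In the formal coordinates $(x',\hat w)$, the operator $\cE$ is the Euler field $\sum x_j\pd_{x_j}$.

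\begin{lemma}\label{ideal}
Every nonzero ideal of $\cc[[x]]$ that is preserved by all $X_j$ is generated by $\hat w^k$ for some $k\geq0$. If $k\geq1$, then $\hat w$ divides each $X_j\hat w$.
\end{lemma}

\begin{proof}
Use the coordinates $(x',\hat w)$. Ideals of $\cc[[x]]$ are closed in the Krull topology, and our ideal is preserved by $\cE$. So it contains the components of its elements that are homogeneous in $x'$. Let $a=\sum_{|\gamma|=l}a_\gamma(\hat w)x'^\gamma$ be such a component. For $|\gamma|=l$, the component of degree zero of $X^\gamma a$ is $\gamma!\,a_\gamma(\hat w)$. Thus all $a_\gamma$ belong to the ideal. Its intersection with $\cc[[\hat w]]$ is therefore nonzero and generated by some $\hat w^k$, and $\hat w^k$ divides every element. The last assertion follows from $X_j\hat w^k\in(\hat w^k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{definite}]
Assume (b). The differential of $w|_M$ at $0$ annihilates $E$, so we may normalize $w(0)=0$ and $d(w|_M)(0)=dt$. By Lemma~\ref{peak} and $L_0^\pm w(0)=0$,
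\[
w=w_*+o(|t|+|y|+|x'|^2),\qquad w_*=t+Q(x')-c^\pm y.
\]
By \eqref{sign}, $\IM w_*\geq0$ and $|w_*|\geq(|t|+|y|+|x'|^2)/C$. So $w=w_*(1+o(1))$, and the principal branch of $\log(-iw)$ is defined away from $0$. Put $f=1/\log(-iw)$ and $f(0)=0$. This function is continuous and not H\"older continuous. Since $\mathbf Lw$ is flat,
\[
\mathbf Lf=-\frac{\mathbf Lw}{w\log^2(-iw)}
\]
is piecewise smooth. This proves (a).

Conversely, let $f$ be a solution with piecewise smooth $g$, and put $f_0=f|_M$. Let $\mathfrak g$ be the set of smooth complex vector fields $Y$ on $M$ for which the distribution $Yf_0$ is smooth. It is a Lie algebra and a module over the smooth functions. For $j\geq1$ and $l\geq0$, the field $(\operatorname{ad}L_0^\pm)^lL_j^\pm$ has no $\pd_y$ component. It maps $f$ to a function that is smooth up to $M$. Since $f$ is continuous, we can restrict this equation to $y=\text{const}$ and let $y\to0$. Hence
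\begin{equation}\label{ad}
\bigl((\operatorname{ad}L_0^\pm)^lL_j^\pm\bigr)\big|_M\in\mathfrak g.
\end{equation}
In particular $X_j\in\mathfrak g$. Let $I$ be the ideal of smooth functions $a$ with $a\pd_t\in\mathfrak g$. It is preserved by $X_j$, because
\[
[X_j,a\pd_t]=(X_ja-a\,\pd_t\beta_j)\pd_t.
\]
By Borel's theorem, the Taylor series of its elements form an ideal $\hat I$ of $\cc[[x]]$. Let $w$ be a smooth function on $M$ whose Taylor series solves \eqref{radial}. We show that $f$ is piecewise smooth if $\hat I\ne0$, and that (b) holds if $\hat I=0$.

\smallskip
\noindent{\it The case $\hat I\ne0$.}
We claim that $f_0$ is smooth. By Lemma~\ref{ideal}, $\hat I=(\hat w^k)$. If $k=0$, then $\pd_t\in\mathfrak g$ and the claim is clear.

Let $k\geq1$. Then $\hat w$ divides $X_j\hat w$, so Lemma~\ref{peak} applies to $w$. Dividing flat remainders by powers of $w$, we find that $w^k\in I$ and that $X_jw=c_jw$ with smooth $c_j$. Thus $f_0$ is smooth away from $0$, and there
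\[
\pd_tf_0=b/w^l
\]
for a smooth germ $b$. Take $l\geq0$ minimal, and suppose that $l\geq1$. If $b(0)\ne0$, integration along the $t$-axis shows that $f_0$ is unbounded. So $b(0)=0$. Away from $0$ we have
\[
\pd_t(X_jf_0)=w^{-l}\bigl(X_jb+(\pd_t\beta_j-lc_j)b\bigr),
\]
and the left side is smooth at $0$. Hence $X_jb$ lies in the ideal $(b,w)$. So the proper ideal $(\hat b,\hat w)$ is preserved by all $X_j$. By Lemma~\ref{ideal} it equals $(\hat w)$. Then $w$ divides $b$, contrary to the choice of $l$. Therefore $l=0$, and $df_0$ extends smoothly to $0$. As $f_0$ is continuous, the claim follows.

Now extend $J^+$ smoothly across $M$, and replace $f$ on $y<0$ by $f_0(x)$. The new two-sided structure has no fold point. By Theorem~\ref{full}, $f$ is smooth on $y\geq0$. The same argument applies to $y\leq0$.

\smallskip
\noindent{\it The case $\hat I=0$.}
The brackets $[X_j,X_l]$ belong to $I\pd_t$, so they are flat. On formal series we thus have $X_j\cE=(\cE+1)X_j$. Since $\cE+1$ is injective, $X_j\hat w=0$. Every $Y\in\mathfrak g$ is a combination of the $X_j$ plus an element of $I\pd_t$, so $Y\hat w=0$.

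Let $\hat w^\pm\in\cc[[x,y]]$ solve $L_0^\pm\hat w^\pm=0$ with $\hat w^\pm(x,0)=\hat w(x)$. Then
\[
(L_0^\pm)^lL_j^\pm\hat w^\pm=\bigl((\operatorname{ad}L_0^\pm)^lL_j^\pm\bigr)\hat w^\pm.
\]
By \eqref{ad}, this vanishes at $y=0$ for every $l$. Hence $L_j^\pm\hat w^\pm=0$ for all $j$. Choose smooth functions $w^\pm$ with these Taylor series. After adding the flat function $w(x)-w^\pm(x,0)$, both restrict to $w$ on $M$. This proves (b).

Finally, suppose that the data are real analytic and that (a) holds. We take the coordinates and the frames to be real analytic. The flat brackets $[X_j,X_l]$ then vanish identically. By the holomorphic Frobenius theorem $\hat w$ converges, and by the Cauchy--Kovalevskaya theorem so do $\hat w^\pm$. Their sums give a function $w$ with $\mathbf Lw=0$, and then $f=1/\log(-iw)$ satisfies $\mathbf Lf=0$.
\end{proof}

\end{document}
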